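\documentclass[11pt]{amsart}
\usepackage{latexsym,amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}

\begin{document}

\title[The optimal remainder in the Weyl formula]{The optimal remainder in the Weyl formula for non self-adjoint elliptic boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an elliptic system of order $m$ with positive Hermitian principal symbol in a bounded domain of $\R^d$, $d\ge 2$, with any boundary conditions which are parameter-elliptic on one ray. We show that the number of its eigenvalues of modulus at most $r^m$ is $\tau r^d+{\mathcal O}(r^{d-1/2})$. No eigenvalue-free region near the positive axis is needed. We also show that this remainder is optimal in every dimension, by constructing differential boundary problems whose eigenvalues have algebraic multiplicities of order $r^{d-1/2}$. Thus the remainder ${\mathcal O}(r^{d-1})$ of the self-adjoint theory fails, although it survives on average up to a logarithm.
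\end{abstract}

\maketitle

\noindent{\bf Key words:} Non self-adjoint boundary problems, Weyl formula with remainder, parameter-ellipticity, interior transmission eigenvalues\\

\noindent{\bf MSC:} Primary 35P20, Secondary 35J58, 47A55

\section{Introduction and statement of results}

Throughout, $\Omega$ denotes a bounded open subset of $\R^d$, $d\ge 2$, whose boundary $\Gamma$ is of class $C^\infty$. We study the eigenvalue problem
$$\left\{
\begin{array}{ll}
(P-\lambda)u=0&\mbox{in }\Omega,\\
B_ju=0&\mbox{on }\Gamma,\quad j=1,\dots,mq/2.
\end{array}\right.\eqno{(1.1)}$$
Here $u$ takes values in $\C^q$, $P$ is a $q\times q$ matrix differential operator of even order $m$, and $B_j$ is a row of differential operators of order $m_j<m$. All coefficients are complex-valued and smooth up to the boundary. The principal symbol $p$ of $P$ is assumed to satisfy
$$p(x,\xi)=p(x,\xi)^*>0,\quad\forall x\in\overline\Omega,\ \xi\neq 0.\eqno{(1.2)}$$
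No symmetry is required of the lower order terms or of the boundary conditions.

Let ${\mathcal L}_\theta=\{te^{i\theta}:t\ge 0\}$, $0<\theta<2\pi$, and let $\nu$ be the inner unit normal to $\Gamma$. Denote by $b_j$ the principal symbol of $B_j$. The problem (1.1) is called {\it parameter-elliptic on} ${\mathcal L}_\theta$ if, for all $(x,\xi')\in T^*\Gamma$ and $\lambda\in{\mathcal L}_\theta$ with $(\xi',\lambda)\neq 0$, the problem
$$\left(p(x,\xi'+\nu D_t)-\lambda\right)v=0,\quad t>0,\qquad b_j(x,\xi'+\nu D_t)v|_{t=0}=0,\quad\forall j,$$
has no non-trivial solution tending to zero as $t\to+\infty$. In this case the realization $A$ of $P$ in $L^2(\Omega;\C^q)$ with domain $\{u\in H^m:B_ju=0,\ \forall j\}$ has compact resolvent (see \cite{Ag1}, \cite{AV}). We list its eigenvalues $\lambda_j$ according to their algebraic multiplicities and set
$$N(r)=\sharp\{j:|\lambda_j|\le r^m\},$$
$$\tau=(2\pi)^{-d}\int_{\Omega\times\R^d}\sharp\{\mbox{eigenvalues of }p(x,\xi)\mbox{ in }[0,1]\}\,dx\,d\xi.$$

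For self-adjoint problems one has the classical asymptotics
$$N(r)=\tau r^d+{\mathcal O}(r^{d-1}),\eqno{(1.3)}$$
which goes back to Seeley \cite{Se1} for the Laplacian. We refer to Ivrii \cite{Iv1}, \cite{Iv2} for systems and for the history. By the comparison theorems of Markus and Matsaev \cite{MM}, (1.3) is stable under lower order perturbations. Much less is known when the boundary conditions are non self-adjoint at the principal level. The leading term $N(r)\sim\tau r^d$ is classical for problems which are parameter-elliptic on all the rays ${\mathcal L}_\theta$ (see \cite{Ag2}, \cite{BK} and the survey \cite{Agr}), but the Tauberian arguments which give it say little about the remainder.

Petkov and Vodev \cite{PV} drew attention to this gap, and they filled it for one important problem, that of the interior transmission eigenvalues:
$$\left(\nabla c_j\nabla+\lambda n_j\right)u_j=0\mbox{ in }\Omega,\ j=1,2,\qquad u_1=u_2,\quad c_1\partial_\nu u_1=c_2\partial_\nu u_2\mbox{ on }\Gamma,\eqno{(1.4)}$$
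where $c_j,n_j>0$. They showed that if (1.4) has no eigenvalues with $|\Im\lambda|\ge C(1+|\Re\lambda|)^{1-\kappa/2}$, then the remainder is ${\mathcal O}(r^{d-\kappa+\epsilon})$ for every $\epsilon>0$. The problem (1.4) is parameter-elliptic on the non-real rays when $c_1\neq c_2$ and $c_1n_1\neq c_2n_2$ on $\Gamma$ (see also \cite{LV}). In this case the regions found in \cite{V1} give the remainder ${\mathcal O}(r^{d-2/5+\epsilon})$. Under further conditions on the coefficients, and also for $c_1\equiv c_2\equiv 1$, Vodev \cite{V2} later reached ${\mathcal O}(r^{d-1+\epsilon})$. The extension of this approach to general parameter-elliptic problems is proposed in \cite{Pe}.

These results suggest that a good remainder has to be deduced from a good eigenvalue-free region, and that the final answer should be (1.3). We show that for general boundary problems neither is the case. Our first result is the following.

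\begin{Theorem}
Assume $(1.2)$, and assume that $(1.1)$ is parameter-elliptic on at least one ray ${\mathcal L}_\theta$. Then, as $r\to+\infty$,
$$N(r)=\tau r^d+{\mathcal O}(r^{d-\frac12}).\eqno{(1.5)}$$
Moreover,
$$\frac1r\int_r^{2r}|N(t)-\tau t^d|\,dt={\mathcal O}(r^{d-1}\log r).\eqno{(1.6)}$$
\end{Theorem}

The theorem applies to the parameter-elliptic case of (1.4), where it replaces the exponent $2/5$ of \cite{PV} by $1/2$. It applies equally to parameter-elliptic transmission problems with matrix coefficients, and to oblique derivative problems with complex vector fields. Our second result says that (1.5) cannot be improved.

\begin{Theorem}
For every $d\ge 2$ there is a bounded domain $\Omega\subset\R^d$ with smooth boundary having the following properties.

{\rm (a)} For every $0<\theta_0<\pi$ there is a problem $(1.1)$ with $m=2$ and with a diagonal principal symbol satisfying $(1.2)$, which is parameter-elliptic on ${\mathcal L}_\theta$ for all $\theta_0\le\theta\le 2\pi-\theta_0$, and which has a sequence of eigenvalues $\lambda_n^*$, $|\lambda_n^*|\to\infty$, with algebraic multiplicities
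$${\rm mult}(\lambda_n^*)\ge c\,|\lambda_n^*|^{\frac12(d-\frac12)},\quad c>0.$$

{\rm (b)} For every $\epsilon>0$ there is such a problem which is parameter-elliptic on ${\mathcal L}_\theta$ for all $0<\theta<2\pi$, and for which
$${\rm mult}(\lambda_n^*)\ge|\lambda_n^*|^{\frac12(d-\frac12-\epsilon)}.$$
\end{Theorem}

In case (a) the function $N(r)$ has jumps of size at least $cr^{d-1/2}$. Hence $N(r)-W(r)$ is not $o(r^{d-1/2})$ for any continuous function $W$, and further terms in the asymptotics cannot improve (1.5). Part (b) shows that the exponent $d-\frac12$ cannot be lowered even under the strongest form of parameter-ellipticity. Our examples are systems, with $q=2d^2+1$ in case (a). We do not claim that (1.5) is optimal for scalar equations or for the particular problem (1.4).

Let us describe the proofs. In Section 2 we compare $A$ with a self-adjoint Dirichlet problem $A_0$. For a suitable decreasing function $f$, the difference $f(r^{-m}A)-f(r^{-m}A_0)$ has trace norm ${\mathcal O}(r^{d-1})$. We put $f(r^{-m}A)$ in triangular form and remove its off-diagonal part by the theorem of Krein and Matsaev on Volterra operators. What remains differs from $f(r^{-m}A_0)$ by an operator of norm $\delta$ plus an operator of rank ${\mathcal O}(r^{d-1}/\delta)$. The resulting error $\delta r^d+r^{d-1}/\delta$ is smallest for $\delta=r^{-1/2}$. This use of the triangular form is in the spirit of Kahan's work \cite{Ka} on nearly Hermitian matrices.

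Theorem 1.2 is proved on $[0,\pi]\times\T^{d-1}$. An oblique derivative condition which shifts the Fourier modes in one direction amplifies a surface wave of frequency $r$ by a factor $e^{cr}$. By means of lower order terms we send the wave through about $r^{d-2}$ such amplifiers in succession, which gives the factor $e^{cr^{d-1}}$. We then feed it back to its starting point through a very small potential $V$. The eigenvalues created by this loop solve a scalar equation $G(\lambda)=E(\lambda)$, where $E={\mathcal O}(e^{-cr^{d-1}})$ is given and $G$ depends linearly on $V$. In Section 3 we show that $G$ can be made tangent to $E$ to order $cr^{d-1/2}$, at a cost which the smallness of $E$ absorbs. The boundary problem is assembled in Section 4.

Some of these ingredients have a history. One-sided Fourier coefficients appear in Seeley's example \cite{Se2}. Exponential growth of the resolvent and its effect on perturbed eigenvalues are studied in \cite{DSZ}, \cite{HS}. Prescribing eigenvalues by feedback is the pole assignment of control theory \cite{Wo}.

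\section{Comparison with the Dirichlet problem}

We denote by $H^s_h$ the Sobolev spaces with their semi-classical norms. For a compact operator $X$ we write $\mu_1(X)\ge\mu_2(X)\ge\dots$ for the characteristic values and $\|X\|_1$ for the trace norm. If $X$ is self-adjoint and $\sigma>0$, then $n(\sigma;X)$ is the number of its eigenvalues in $[\sigma,\infty)$. We will use three known results.

First, if (1.1) is parameter-elliptic on ${\mathcal L}_\theta$, then $A-\lambda$ is invertible for large $\lambda\in{\mathcal L}_\theta$, and with $h=(1+|\lambda|)^{-1/m}$ we have (see \cite{Ag1}, \cite{AV}, \cite{Agr})
$$\left\|(h^mA-h^m\lambda)^{-1}\right\|_{H^s_h(\Omega)\to H^{s+m}_h(\Omega)}\le C_s,\quad s=0,1,2,\dots.\eqno{(2.1)}$$
Replacing $P$ by $P-Ce^{i\theta}$ moves the eigenvalues by a constant and does not affect (1.5) or (1.6). So we may assume that (2.1) holds for all $\lambda\in{\mathcal L}_\theta$.

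Secondly, let $A_0$ be the Dirichlet realization of $P_0=\frac12(P+P^*)+C$, where $C$ is so large that $A_0\ge 1$. This operator is self-adjoint and satisfies (2.1) on every ray ${\mathcal L}_\theta$. Its counting function satisfies (see \cite{Iv1} and Section 2.2 of \cite{Iv2})
$$N_0(r)=\tau r^d+{\mathcal O}(r^{d-1}).\eqno{(2.2)}$$

Thirdly, let $V$ be a Volterra operator, that is, a compact operator with spectrum $\{0\}$, and suppose that $\Im V=(V-V^*)/2i$ is of trace class. Then the theorem of Krein and Matsaev (see Chapter III of \cite{GK2}), also known as the weak type estimate for triangular truncation, gives
$$\mu_j(\Re V)\le Cj^{-1}\|\Im V\|_1,\quad\forall j,\eqno{(2.3)}$$
with an absolute constant $C$.

Fix an integer $K$ such that $mK>d$.

\begin{lemma}
For all $\lambda\in{\mathcal L}_\theta$ we have
$$\left\|(A-\lambda)^{-K}-(A_0-\lambda)^{-K}\right\|_1\le C(1+|\lambda|)^{\frac{d-1}{m}-K}.\eqno{(2.4)}$$
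\end{lemma}

{\it Proof.} Put $R=(h^mA-h^m\lambda)^{-K}$ and let $Q$ be the differential operator $(h^mP-h^m\lambda)^K$. Define $R_0$ and $Q_0$ in the same way from $A_0$ and $P_0$. We must show that $\|R-R_0\|_1\le Ch^{1-d}$.

By (2.1), the operators $R$, $R_0$, $R_0^*$ are uniformly bounded from $L^2$ to $H_h^{mK}$. Since $QR=Q_0R_0=I$ and $P-P_0$ has order at most $m-1$, the operator
$$S=Q_0(R-R_0)=(Q_0-Q)R$$
is ${\mathcal O}(h)$ on $L^2$. Given $g\in L^2$, set $u=(R-R_0)g$ and $w=R_0^*u$, so that $Q_0^*w=u$. With $\gamma_ju=(h\partial_\nu)^ju|_\Gamma$, Green's formula gives
$$\|u\|^2=\langle u,Q_0^*w\rangle=\langle R_0Sg,u\rangle+h\sum_{i+j<mK}\langle C_{ij}\gamma_ju,\gamma_iw\rangle_{L^2(\Gamma)}.$$
Here $C_{ij}$ is a semi-classical differential operator on $\Gamma$ of order at most $mK-1-i-j$, with uniformly smooth coefficients. By the trace theorem, $h^{1/2}\gamma_i$ is uniformly bounded from $H^{mK}_h(\Omega)$ to $H_h^{mK-i-1/2}(\Gamma)$ for $i<mK$. Applying this to $w$, we obtain
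$$\|u\|\le\|R_0Sg\|+C\sum_{j<mK}h^{1/2}\|\gamma_ju\|_{H_h^{-j-1/2}(\Gamma)}.$$
Applying it to $u$, we can rewrite this as
$$\|(R-R_0)g\|\le\|R_0Sg\|+C\sum_{j<mK}\left\|(1-h^2\Delta_\Gamma)^{-mK/2}S_jg\right\|_{L^2(\Gamma)}$$
with uniformly bounded operators $S_j:L^2(\Omega)\to L^2(\Gamma)$. Therefore
$$\|R-R_0\|_1\le Ch\|R_0\|_1+C\left\|(1-h^2\Delta_\Gamma)^{-mK/2}\right\|_1.$$
By the Weyl law for $A_0$ and for $-\Delta_\Gamma$, both terms are ${\mathcal O}(h^{1-d})$.
\eproof

On $\C\setminus{\mathcal L}_\theta$ we choose the argument in $(\theta-2\pi,\theta)$ and set
$$f_0(z)=\exp(-z^{1/5}),\qquad f_1(z)=z^{1/5}\exp(-z^{1/5}).$$
Both functions are positive for $z>0$. Since $|\arg z^{1/5}|<2\pi/5$, they decrease rapidly as $|z|\to\infty$.

\begin{lemma}
For $l=0,1$ there is a continuous function $\rho_l$ such that $|\rho_l(t)|\le C_Mt^{K-4/5}(1+t)^{-M}$ for every $M$, and
$$f_l(z)=\int_0^\infty\rho_l(t)(z-te^{i\theta})^{-K}dt,\quad z\in\C\setminus{\mathcal L}_\theta.\eqno{(2.5)}$$
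\end{lemma}

{\it Proof.} Cauchy's formula in the slit plane gives (2.5) with $K$ replaced by $1$ and with a density $\rho$ which is a constant multiple of the jump of $f_l$ across ${\mathcal L}_\theta$. This density is ${\mathcal O}(t^{1/5})$ at $0$ and rapidly decreasing at infinity. Cauchy's theorem applied to $z^jf_l(z)$ shows that $\int_0^\infty t^j\rho(t)dt=0$ for all $j\ge 0$. Hence the successive primitives of $\rho$ which vanish at $0$ are rapidly decreasing too. It remains to integrate by parts $K-1$ times.
\eproof

For $r\ge 1$ define compact operators by the norm convergent integrals
$$F_l=\int_0^\infty\rho_l(t)(r^{-m}A-te^{i\theta})^{-K}dt,\quad l=0,1.$$
With $A_0$ in place of $A$, the same integrals give the non-negative operators $F_l^0=f_l(r^{-m}A_0)$. By (2.4),
$$\|F_l-F_l^0\|_1\le Cr^{d-1}\int_0^\infty|\rho_l(t)|t^{-K}(1+t)^{\frac{d-1}m}dt\le Cr^{d-1}.\eqno{(2.6)}$$

\begin{prop}
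For every $r\ge 1$ there is a compact self-adjoint operator $F^\sharp$ such that
$$N(t)=n\left(f_0(t^m/r^m);F^\sharp\right),\quad 0<t\le 2r,\eqno{(2.7)}$$
$$\mu_j(F^\sharp-F_0^0)\le Cr^{d-1}j^{-1},\quad\forall j,\eqno{(2.8)}$$
where $C$ is independent of $r$.
\end{prop}

{\it Proof.} Put $z_j=r^{-m}\lambda_j$. Orthogonalizing Jordan chains of $A$, we get an orthonormal system $\{\varphi_j\}$ such that $(A-\lambda_j)\varphi_j$ is a linear combination of $\varphi_1,\dots,\varphi_{j-1}$. The closed span ${\mathcal H}_0$ of this system contains all root vectors of $A$. The resolvents of $A$ are triangular with respect to $\{\varphi_j\}$. Hence so are the operators $F_l$, and $\langle F_l\varphi_j,\varphi_j\rangle=f_l(z_j)$ by (2.5). Since $F_l^0\ge 0$, we deduce from (2.6), as in \cite{Ha}, that
$$\sum_j{\rm dist}\left(f_l(z_j),[0,\infty)\right)\le\sum_j\left|\langle(F_l-F_l^0)\varphi_j,\varphi_j\rangle\right|\le Cr^{d-1}.\eqno{(2.9)}$$

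Set
$$\Lambda=\sum_jf_0(z_j)\langle\cdot,\varphi_j\rangle\varphi_j,\qquad V=F_0-\Lambda.$$
We claim that $V$ is a Volterra operator. It is compact and leaves ${\mathcal H}_0$ invariant. Its restriction to ${\mathcal H}_0$ is strictly triangular, so the adjoint of this restriction has no non-zero eigenvalue. On $L^2/{\mathcal H}_0$ the resolvents of $A$ induce commuting Volterra operators (see Lemma I.4.2 of \cite{GK1}). Hence $F_0$ induces a Volterra operator there, while $\Lambda$ induces zero. This proves the claim.

By (2.6) and (2.9), the operator $\Im V=\Im(F_0-F_0^0)-\Im\Lambda$ has trace norm ${\mathcal O}(r^{d-1})$. Thus (2.3) gives
$$\mu_j(\Re V)\le Cr^{d-1}j^{-1}.\eqno{(2.10)}$$

Choose $C_0>2^m$ so that $|f_0(z)|<f_0(2^m)$ for $|z|>C_0$. Let $F^\sharp=\sum_ja_j\langle\cdot,\varphi_j\rangle\varphi_j$, where $a_j=f_0(|z_j|)$ if $|z_j|\le C_0$, and $a_j=\Re f_0(z_j)$ otherwise. As $f_0$ is decreasing on the positive axis, (2.7) holds. With $\zeta=z^{1/5}$ we have
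$$|f_0(z)-f_0(|z|)|\le|e^{-\zeta}|\,\bigl|\zeta-|\zeta|\bigr|\le\bigl|f_1(z)-|f_1(z)|\bigr|+|\zeta|\,\bigl|f_0(z)-|f_0(z)|\bigr|.$$
Since $|w-|w||\le 2\,{\rm dist}(w,[0,\infty))$, the bound (2.9) implies $\|F^\sharp-\Re\Lambda\|_1\le Cr^{d-1}$. Now write
$$F^\sharp-F_0^0=(F^\sharp-\Re\Lambda)+\Re(F_0-F_0^0)-\Re V.$$
Then (2.8) follows from (2.6), (2.10) and the inequalities $\mu_j(X)\le\|X\|_1/j$ and $\mu_{2j-1}(X+Y)\le\mu_j(X)+\mu_j(Y)$.
\eproof

{\it Proof of Theorem $1.1$.} Let $\delta>0$ be small. By (2.8), $F^\sharp-F_0^0$ is the sum of a self-adjoint operator of norm at most $\delta$ and one of rank at most $Cr^{d-1}/\delta$. We have $n(f_0(t^m/r^m);F_0^0)=N_0(t)$ and $f_0'(1)<0$. So (2.7) and the min-max principle give
$$N_0(r-C\delta r)-Cr^{d-1}\delta^{-1}\le N(r)\le N_0(r+C\delta r)+Cr^{d-1}\delta^{-1}.$$
Taking $\delta=r^{-1/2}$ and using (2.2), we get (1.5).

Next, let $\sigma_j$ and $\sigma_j^0$ be the positive eigenvalues of $F^\sharp$ and $F_0^0$ in decreasing order, completed by zeros if necessary. Put $J=\max\{N(2r),N_0(2r)\}={\mathcal O}(r^d)$. By (2.7), Lidskii's inequality and (2.8),
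$$\frac1r\int_r^{2r}|N(t)-N_0(t)|\,dt\le C\int_{f_0(2^m)}^{f_0(1)}\left|n(\sigma;F^\sharp)-n(\sigma;F_0^0)\right|d\sigma$$
$$\le C\sum_{j\le J}|\sigma_j-\sigma_j^0|\le C\sum_{j\le J}\mu_j(F^\sharp-F_0^0)\le Cr^{d-1}\log r.$$
Together with (2.2), this proves (1.6).
\eproof

\section{Interpolation at a complex point}

The exponent in Theorem 1.2 comes from the following lemma. It says that simple fractions with $M$ real poles per unit length on $[-s,s]$ can reproduce a jet of order about $M\sqrt s$ at the point $i\sqrt s$, at a cost which is only exponential in $M$.

\begin{lemma}
Let $s\ge 36$, $\Theta\ge 1$, and let $M\ge 2$ be an integer. Let $Z\subset\R$ be a finite set. Assume that for every $x\in[-s,s]$ there are points $z_1,\dots,z_M\in Z\cap[x-1,x+1]$ such that
$$\prod_{j\neq i}|z_i-z_j|\ge\Theta^{-M},\quad i=1,\dots,M.\eqno{(3.1)}$$
Then, for every function $E$ holomorphic near $\{|z|\le 2s\}$, there are numbers $c_w$, $w\in Z$, such that
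$$E(z)-\sum_{w\in Z}\frac{c_w}{z-w}$$
vanishes at $z=i\sqrt s$ to order at least $n_0=\lfloor M\sqrt s/100\rfloor$, and
$$\sum_{w\in Z}|c_w|\le s(4\Theta)^M\max_{|z|\le 2s}|E(z)|.\eqno{(3.2)}$$
\end{lemma}

{\it Proof.} Put $\eta=\sqrt s$. Let ${\mathcal R}$ be the space spanned by $(z-i\eta)^{-j}$, $1\le j\le n_0$. For $\phi\in{\mathcal R}$ set $\|\phi\|=\max_{[-s,s]}|\phi|$.

Let $g$ be the Green function of $\overline\C\setminus[-s,s]$ with pole at $i\eta$. The substitution $z=\frac s2(\zeta+\zeta^{-1})$ identifies this domain with the unit disc. The real points correspond to real $\zeta$, and $i\eta$ corresponds to $-i\rho$, where $\log(1/\rho)={\rm arsinh}(\eta/s)\le1/\eta$. Hence, at the real points,
$$g=\frac12\log\frac{1+\zeta^2\rho^2}{\zeta^2+\rho^2}\le\log\frac1\rho\le\frac1\eta.$$
By the maximum principle, $|\phi|\le e^{n_0g}\|\phi\|$, so $|\phi|\le e^{n_0/\eta}\|\phi\|$ on $\R$. Applying the maximum principle again in each half-plane, we get
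$$|\phi(z)|\le e^{n_0/\eta}\max\left\{1,\left|\frac{z+i\eta}{z-i\eta}\right|\right\}^{n_0}\|\phi\|.$$
The square of the last quotient is $1+4\eta\,\Im z/|z-i\eta|^2$. This is at most $1+48/\eta$ if $|\Im z|\le 3$ or $|z|=2s$. Since $25n_0/\eta\le M/4$, we conclude that
$$|\phi(z)|\le e^{M/4}\|\phi\|\quad\mbox{if }|\Im z|\le 3\mbox{ or }|z|=2s.\eqno{(3.3)}$$

Take $x\in[-s,s]$ with $|\phi(x)|=\|\phi\|$, and interpolate $\phi$ at the corresponding points $z_1,\dots,z_M$. By (3.1), the modulus of the Lagrange polynomial at $x$ is at most $M\Theta^M\max_Z|\phi|$. The interpolation error is
$$\frac1{2\pi i}\int_{|z-x|=3}\frac{\phi(z)}{z-x}\prod_{j=1}^M\frac{x-z_j}{z-z_j}\,dz.$$
By (3.3), its modulus is at most $e^{M/4}2^{-M}\|\phi\|\le\|\phi\|/2$. Thus $\|\phi\|\le 2M\Theta^M\max_Z|\phi|$. Integrating over $|z|=2s$ and using (3.3) once more, we find
$$\left|{\rm Res}_{i\eta}(\phi E)\right|\le 4sMe^{M/4}\Theta^M\max|E|\,\max_Z|\phi|\le s(4\Theta)^M\max|E|\,\max_Z|\phi|.$$
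By the Hahn--Banach theorem there are $c_w$ satisfying (3.2) such that
$${\rm Res}_{i\eta}(\phi E)=-\sum_{w\in Z}c_w\phi(w)={\rm Res}_{z=i\eta}\Bigl(\phi(z)\sum_{w\in Z}\frac{c_w}{z-w}\Bigr),\quad\forall\phi\in{\mathcal R}.$$
This is the required vanishing at $i\eta$.
\eproofWe now specify the poles. In the rest of this section the constants depend only on $d$ and on the number of derivatives taken. Fix ${\bf t}\in[0,1]^{d-1}$ such that
$${\rm dist}({\bf t}\cdot\xi,\Z)\ge c|\xi|^{-d},\quad\forall\xi\in\Z^{d-1}\setminus\{0\},\eqno{(3.4)}$$
with some $c>0$. Almost every ${\bf t}$ has this property. For $\xi\in\Z^{d-1}$ put
$$\omega(\xi)=|\xi|^2+{\bf t}\cdot\xi,\qquad\kappa_\xi=\sqrt{\lambda-\omega(\xi)}.$$
Our formulas will not depend on the choice of the square root. Let $r,s$ be integers such that $s$ and $r/s$ are sufficiently large, and set
$$\Xi=\{\xi\in\Z^{d-1}:4s\le\xi_i<5s,\ \forall i\},\qquad\xi^0=(2s,\dots,2s),$$
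$${\mathcal D}=\{\lambda\in\C:|\lambda-r^2|\le 4rs\},\qquad\lambda^*=r^2+2ir\sqrt s.$$
In the variable $z=(\lambda-r^2)/2r$, the disc ${\mathcal D}$ is $\{|z|\le 2s\}$ and the point $\lambda^*$ is $i\sqrt s$. For $\xi\in\Xi$ and $j=0,1,\dots$, let $z_{\xi,j}$ be the value of $z$ at $\lambda=\omega(\xi)+(j+\frac12)^2$. Let $Z$ be the set of those $z_{\xi,j}$ which lie in $[-s-1,s+1]$.

\begin{lemma}
The points $z_{\xi,j}$ are distinct, and $Z$ satisfies the assumption of Lemma $3.1$ with $M=s^{d-1}$ and $\Theta=(r/s)^C$.
\end{lemma}

{\it Proof.} Both $|\xi|^2$ and $(j+\frac12)^2-\frac14$ are integers. So, by (3.4), the points corresponding to different pairs $(\xi,j)$ are at distance at least $cr^{-d-1}$.

Let $x\in[-s,s]$. For fixed $\xi\in\Xi$ we have $z_{\xi,0}<-s$, and the gaps of the sequence $z_{\xi,j}$ near $x$ are at most $2$. Hence for each $\xi\in\Xi$ we can choose one $z_{\xi,j}$ in $[x-1,x+1]$. This gives points $z_1,\dots,z_M$.

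Fix $i$. For $0<u\le1$, let $\pi_i(u)$ be the number of indices $l\neq i$ with $|z_l-z_i|\le u$. When $\xi_2,\dots,\xi_{d-1}$ are fixed, the condition $|z_{\xi,j}-z_i|\le u$ places $(\xi_1,j)$ in an annulus of area $4\pi ru$ and radius at most $2r$. By the theorem of Sierpi\'nski and van der Corput (see \cite{Kr}), a disc of radius $R\ge1$ with arbitrary center contains $\pi R^2+{\mathcal O}(R^{2/3})$ points of $\Z^2$. Therefore
$$\pi_i(u)\le Cs^{d-2}(ru+r^{2/3})=CM\,\frac rs\,(u+r^{-1/3}).$$
Since $\pi_i(u)=0$ for $u<cr^{-d-1}$, we get
$$\pi_i(u)\le M\min\Bigl\{1,\ C\,\frac rs\,u^{1/(3d+3)}\Bigr\},\quad 0<u\le 1.$$
Consequently,
$$\sum_{l\neq i}\log\frac1{|z_l-z_i|}\le\int_0^1\pi_i(u)\frac{du}u\le CM\log\frac rs,$$
which is (3.1).
\eproof

The next lemma produces each simple fraction from a potential.

\begin{lemma}
Let $\Phi$ be the Fourier transform of a fixed even non-negative function in $C_0^\infty(-\frac18,\frac18)$ with integral one. For all $\xi\in\Xi$ and $j\ge0$ there is $V_{\xi,j}\in C^\infty([0,\pi])$ such that
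$$\int_0^\pi V_{\xi,j}(x)\frac{\sin\kappa_\xi x}{\kappa_\xi}\cos(\kappa_{\xi^0}x)\,dx=\Phi\Bigl(\frac{\kappa_{\xi^0}}r\Bigr)\frac{\cos\pi\kappa_\xi}{\kappa_\xi^2-(j+\frac12)^2},\quad\forall\lambda\in\C,\eqno{(3.5)}$$
and $\|V_{\xi,j}\|_{C^l}\le C_lr^{l+2}e^{Cs}$ for every $l\ge0$, with $C$ independent of $l$.
\end{lemma}

{\it Proof.} The right-hand side of (3.5) is an entire function $H$ of $\lambda$. For every $L$ it satisfies, uniformly in $j$,
$$|H|\le C_L\,e^{\pi|\Im\kappa_\xi|+|\Im\kappa_{\xi^0}|/8r}\,(1+|\kappa_{\xi^0}|/r)^{-L}.\eqno{(3.6)}$$
Put $b=\omega(\xi)-\omega(\xi^0)$, so that $0<b\le Cs^2$. We parametrize the curve $\kappa_{\xi^0}^2-\kappa_\xi^2=b$ by
$$2\kappa_{\xi^0}=\zeta+b/\zeta,\qquad 2\kappa_\xi=\zeta-b/\zeta,\qquad\zeta\in\C\setminus\{0\}.$$
The function $\Psi(\zeta)=2\kappa_\xi H$ is holomorphic and odd in $\C\setminus\{0\}$, and $\Psi(b/\zeta)=-\Psi(\zeta)$. Hence
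$$\Psi(\zeta)=\Psi_+(\zeta)-\Psi_+(b/\zeta),\eqno{(3.7)}$$
where the odd entire function $\Psi_+$ is the part of the Laurent series of $\Psi$ with positive powers. By (3.6) and (3.7), $\Psi_+$ has exponential type less than $\pi$ and is ${\mathcal O}(|\zeta|^{-1})$ on $\R$. The Paley--Wiener theorem gives $V\in L^2(0,\pi)$ such that
$$\Psi_+(\zeta)=\int_0^\pi V(x)\sin(\zeta x)\,dx.$$
Since $2\sin(\kappa_\xi x)\cos(\kappa_{\xi^0}x)=\sin(\zeta x)-\sin(bx/\zeta)$, the identity (3.7) shows that $V_{\xi,j}=V$ satisfies (3.5).

Let $\gamma$ be the real axis with $[-\sqrt b,\sqrt b]$ replaced by the upper semicircle. For $x>0$, Jordan's lemma gives $\int_\gamma\Psi_+(b/\zeta)e^{i\zeta x}d\zeta=0$. So, by Fourier inversion,
$$V(x)=\frac1{\pi i}\int_\gamma\Psi_+(\zeta)e^{i\zeta x}d\zeta=\frac1{\pi i}\int_\gamma\Psi(\zeta)e^{i\zeta x}d\zeta,\quad 0<x<\pi.$$
On $\gamma$ we have $|e^{i\zeta x}|\le1$ and, by (3.6), $|\Psi(\zeta)|\le C_Le^{Cs}|\zeta|(1+|\zeta|/r)^{-L}$. The bounds on $V$ follow by differentiating the last integral.
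\eproof

\begin{prop}
For every function $E$ holomorphic near ${\mathcal D}$ there are functions $V_\xi\in C^\infty([0,\pi])$, $\xi\in\Xi$, with the following properties. If
$$G(\lambda)=\sum_{\xi\in\Xi}\int_0^\pi V_\xi(x)\,\frac{\sin(\kappa_\xi x)\cos(\kappa_{\xi^0}x)}{\kappa_\xi\cos\pi\kappa_\xi}\,dx,\eqno{(3.8)}$$
then $E-G$ vanishes at $\lambda^*$ to order at least $\lfloor s^{d-1/2}/100\rfloor$. Moreover, for every $l\ge0$,
$$\|V_\xi\|_{C^l}\le C_lr^{l+4}(r/s)^{Cs^{d-1}}\max_{\mathcal D}|E|,\eqno{(3.9)}$$
with $C$ independent of $l$.
\end{prop}

{\it Proof.} Near ${\mathcal D}$ we have $|\kappa_{\xi^0}|\le2r$, and so $|\Phi(\kappa_{\xi^0}/r)-1|\le e^{1/4}-1<\frac12$. By Lemma 3.2 we can apply Lemma 3.1 to $E/\Phi(\kappa_{\xi^0}/r)$, regarded as a function of $z$. Let $c_{\xi,j}$ be the coefficient obtained at $z_{\xi,j}\in Z$. Since $\kappa_\xi^2-(j+\frac12)^2=2r(z-z_{\xi,j})$, Lemma 3.3 shows that the functions $V_\xi=2r\sum_jc_{\xi,j}V_{\xi,j}$ have the desired properties.
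\eproof

\section{Construction of eigenvalues of large multiplicity}

We work on $X=[0,\pi]_x\times\T^{d-1}_y$, where $\T=\R/2\pi\Z$. The torus $\T^{d-1}$ embeds in $\R^d$ as a hypersurface, and $X$ is diffeomorphic to the closure of a tubular neighborhood $\Omega$ of it. The properties in Theorem 1.2 are invariant under diffeomorphisms, so it suffices to construct the problems on $X$.

We write $e_\xi=e^{i\xi\cdot y}$ and $D_y=-i\partial_y$, and we denote by $\hat u(\xi)$ the Fourier coefficients with respect to $y$. The standard basis of $\Z^{d-1}$ is ${\bf e}_1,\dots,{\bf e}_{d-1}$. All operators below which depend on $\lambda$ are defined and holomorphic for $\lambda\in\C\setminus\R$.

Let $a\in4\Z^{d-1}$, put $\partial_a=\partial_x+a\cdot\partial_y$, and let $Q$ be a differential operator of order at most one on $X$ with smooth coefficients. By the {\it cell} with data $(a,Q)$ and input $f\in C^\infty(\T^{d-1})$ we mean the following problem for two scalar functions:
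$$\left\{
\begin{array}{ll}
(-\partial_x^2+\omega(D_y)-\lambda)u=0,&u|_{x=0}=0,\quad\partial_xu|_{x=\pi}=f,\\[2pt]
(-\partial_a^2+\omega(D_y)-\lambda)w=Qu,&\partial_aw|_{x=0}=\partial_aw|_{x=\pi}=0.
\end{array}\right.\eqno{(4.1)}$$
Its output is $w|_{x=\pi}$. Each line is a self-adjoint elliptic problem, which is parameter-elliptic on all the rays ${\mathcal L}_\theta$. So (4.1) has a unique smooth solution for non-real $\lambda$. We have
$$\hat u(\xi)=\frac{\sin\kappa_\xi x}{\kappa_\xi\cos\pi\kappa_\xi}\hat f(\xi),\qquad
\hat w(\xi)|_{x=\pi}=-\frac1{\kappa_\xi\sin\pi\kappa_\xi}\int_0^\pi e^{ixa\cdot\xi}\,\widehat{Qu}(\xi)\cos(\kappa_\xi x)\,dx.\eqno{(4.2)}$$
Indeed, $W=e^{ixa\cdot\xi}\hat w(\xi)$ solves $-W''-\kappa_\xi^2W=e^{ixa\cdot\xi}\widehat{Qu}(\xi)$ with Neumann conditions, and it suffices to integrate this equation against $\cos\kappa_\xi x$.

Although a cell is a differential problem, it can act as an exact frequency filter. Put $J_\xi=-\kappa_\xi\sin(\pi\kappa_\xi)\cos(\pi\kappa_\xi)$. This is an entire function of $\lambda$ with only real zeros.

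\begin{lemma}
Let $1\le i\le d-1$ and let $\sigma:\Z\to\C$ be rapidly decreasing. There is a cell, with data independent of $\lambda$, whose output for the input $e_\xi$ is $\sigma(\xi_i)J_\xi^{-1}e_\xi$, for every $\xi\in\Z^{d-1}$.
\end{lemma}

{\it Proof.} Mollifying $2/\pi$ times the characteristic function of $[\pi/4,3\pi/4]$, we get $\chi\in C_0^\infty(0,\pi)$ such that $\int\chi(x)e^{4ilx}dx$ equals $1$ for $l=0$ and $0$ for all other integers $l$. Take
$$a=4{\bf e}_i,\qquad\psi(x)=\chi(x)\sum_{l\in\Z}\sigma(l)e^{-4ilx},\qquad Qu=\psi\,\partial_xu+\partial_a(\psi u).$$
After an integration by parts, the integral in (4.2) becomes
$$\int_0^\pi e^{ixa\cdot\xi}\psi(x)\Bigl(\partial_x\hat u(\xi)\cos\kappa_\xi x+\kappa_\xi\hat u(\xi)\sin\kappa_\xi x\Bigr)dx.$$
The expression in brackets is the constant $\hat f(\xi)/\cos\pi\kappa_\xi$, and $\int e^{ixa\cdot\xi}\psi\,dx=\sigma(\xi_i)$.
\eproof

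We next define the amplifier. Fix an integer $k\ge1$ and a small $\varepsilon>0$, and put $\beta=\sqrt3/2$. Let $b(t)=\varepsilon t$ if $k=1$, and $b(t)=1$ if $k\ge2$. Consider the following problem for $k$ scalar functions:
$$\left\{
\begin{array}{ll}
(-16\Delta-\lambda)v_j=0\mbox{ in }X,\quad v_j|_{x=0}=0,&1\le j\le k,\\[2pt]
(\partial_x-\beta D_{y_1})v_1=e^{-iy_1}b(D_{y_1})v_k+f&\mbox{on }x=\pi,\\[2pt]
(\partial_x-\beta D_{y_1})v_j=D_{y_1}v_{j-1}&\mbox{on }x=\pi,\quad 2\le j\le k.
\end{array}\right.\eqno{(4.3)}$$
Set
$$\rho_\xi=\sqrt{|\xi|^2-\lambda/16},\qquad T_\xi=\rho_\xi\coth(\pi\rho_\xi)-\beta\xi_1.$$
The zeros and the poles of $T_\xi$ are eigenvalues of self-adjoint Sturm--Liouville problems, so they are real. On $x=\pi$ the problem (4.3) reduces to the recursion
$$T_\xi^k\,\hat v_k(\xi)=\xi_1^{k-1}\left(b(\xi_1+1)\hat v_k(\xi+{\bf e}_1)+\hat f(\xi)\right).\eqno{(4.4)}$$
If $f=e_\xi$ with $\xi_1>0$, it has a solution containing only the frequencies $\xi-j{\bf e}_1$, $0\le j\le\xi_1$. Indeed, the recursion stops when the first coordinate reaches zero, because of the factor $b(0)=0$ if $k=1$ and of the factor $\xi_1^{k-1}$ if $k\ge2$. Using these solutions, we define ${\mathcal U}(\lambda)f=v_k|_{x=\pi}$ for all trigonometric polynomials $f$ whose frequencies satisfy $\xi_1>0$.

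To a large even integer $r$ we associate the integers
$$\left\{
\begin{array}{lll}
\ell=\lfloor c_1\varepsilon r\rfloor,&s=\lfloor c_2\ell\rfloor,&\mbox{if }k=1,\\[2pt]
\ell=\lfloor c_1r^{1-1/k}\rfloor,&s=\lfloor\ell/(\log r)^2\rfloor,&\mbox{if }k\ge2.
\end{array}\right.\eqno{(4.5)}$$
The small constant $c_1>0$ will be fixed in the next lemma, and the small constant $c_2>0$ at the end of the proof. We may assume that $s\ge r^{1/3}$, $100s<\ell$ and $100d\,\ell<r$. Let $\Xi$, $\xi^0$, ${\mathcal D}$, $\lambda^*$ be as in Section 3. Introduce the points and the box
$$\alpha=(r/2,2\ell,\dots,2\ell),\qquad\alpha^*=\alpha-(\ell,\dots,\ell),\qquad\Sigma=\left\{\alpha-j:j\in\{0,\dots,\ell\}^{d-1}\right\}.$$
Let $\Sigma^1$ be the face $\{j_1=0\}$ of $\Sigma$. The opposite face $\{j_1=\ell\}$ is the disjoint union of the boxes
$$\Sigma^i=\{\alpha-j\in\Sigma:j_1=\dots=j_{i-1}=\ell,\ j_i<\ell\},\quad2\le i\le d-1,\qquad\Sigma^d=\{\alpha^*\}.$$
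We also put $\Sigma^0=\{\xi^0\}$.

\begin{lemma}
Let $c_1$ be small enough and $r$ large enough. For $\xi\in\Sigma^1$, the coefficient of $e_{\xi-\ell{\bf e}_1}$ in ${\mathcal U}(\lambda)e_\xi$ is $1/Y_\xi(\lambda)$, where $Y_\xi$ is holomorphic near ${\mathcal D}$, has only real zeros, and satisfies $|Y_\xi|\le re^{-\ell}$ on ${\mathcal D}$.
\end{lemma}

{\it Proof.} For $\xi\in\Sigma$ and $\lambda$ near ${\mathcal D}$ we have $\rho_\xi^2=3r^2/16+{\mathcal O}(r\ell)$. Hence both $\rho_\xi$ and $\beta\xi_1$ equal $\sqrt3\,r/4+{\mathcal O}(\ell)$, and $\coth(\pi\rho_\xi)=1+{\mathcal O}(e^{-r})$. So $T_\xi$ is holomorphic there and $|T_\xi|\le C\ell$, with $C$ depending only on $d$. By (4.4),
$$Y_\xi=b(\xi_1+1)\prod_{j=0}^\ell\frac{T_{\xi-j{\bf e}_1}^k}{(\xi_1-j)^{k-1}b(\xi_1-j+1)}.$$
Each factor of the product has modulus at most $(C\ell)^k(r/4)^{1-k}/b(r/4)$. In view of (4.5), this is less than $1/e$ if $c_1$ is small.
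\eproof

Now choose even integers $r_n$ with $r_{n+1}\ge r_n^4$ and $r_1$ large. A subscript $n$ will mark the objects associated with $r=r_n$. We have
$$100r_n<s_{n+1},\qquad100s_n<\ell_n,\qquad100d\,\ell_n<r_n.\eqno{(4.6)}$$
The numbers $\delta_n=e^{-s_n}$ decrease faster than any power of $r_n$. For $0\le i\le d$, the box $\Sigma_n^i$ is a product of integer intervals $I^i_{n,1},\dots,I^i_{n,d-1}$ contained in $[s_n,r_n]$. By Lemma 4.1, the Fourier multiplier
$$\Pi^ie_\xi=J_\xi^{1-d}\prod_{l=1}^{d-1}\Bigl(\sum_n\delta_n{\bf 1}_{I^i_{n,l}}(\xi_l)\Bigr)e_\xi$$
is realized by $d-1$ cells placed in series. Define smooth functions on $\T^{d-1}$ by
$$\psi_0=\sum_n\delta_ne_{\alpha_n-\xi_n^0},\qquad\psi_d=\sum_n\delta_n\sum_{\xi\in\Xi_n}e_{\xi-\alpha_n^*},$$
$$\psi_i=\sum_n\delta_ne_{\ell_n({\bf e}_1+\dots+{\bf e}_{i-1})-{\bf e}_i},\quad2\le i\le d-1.$$
Finally, consider a potential
$$V(x,y)=\sum_n\sum_{\xi\in\Xi_n}V_\xi(x)\,e_{\xi_n^0-\xi}(y),\eqno{(4.7)}$$
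where the functions $V_\xi$ will be chosen later so that the series converges in $C^\infty(X)$. Let ${\mathcal V}$ be the map from input to output of the cell with $a=0$ and $Q=V$. Set
$${\mathcal F}(\lambda)=\Pi^1\Bigl(\,\sum_{i=2}^{d-1}\psi_i\Pi^i+\psi_0\Pi^0{\mathcal V}\psi_d\Pi^d\Bigr),\qquad{\mathcal K}(\lambda)={\mathcal F}(\lambda){\mathcal U}(\lambda).\eqno{(4.8)}$$
For $d=2$ the sum over $i$ is empty.

We can now define the boundary problem. The formula for ${\mathcal F}$ describes a network of $d^2$ cells. The input of each cell is a linear combination, with smooth coefficients, of the input of ${\mathcal F}$ and of the outputs of the preceding cells. Our problem consists of the equations (4.1) for these cells together with (4.3). We take $v_k|_{x=\pi}$ as the input of ${\mathcal F}$, and we take the output of the last cell as the function $f$ in (4.3).

This is a differential problem of the form (1.1), with $m=2$ and $q=2d^2+k$. Its principal symbol is diagonal and positive, and its boundary operators do not depend on $\lambda$. We denote its realization by $A$.

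\begin{lemma}
If $k\ge2$, this problem is parameter-elliptic on ${\mathcal L}_\theta$ for all $0<\theta<2\pi$. If $k=1$, it is parameter-elliptic on ${\mathcal L}_\theta$ for $C\varepsilon\le\theta\le2\pi-C\varepsilon$, where $C$ is an absolute constant.
\end{lemma}

{\it Proof.} The terms $Qu$ and $f$ in (4.1) and (4.3) are of lower order in the equations and in the first order boundary conditions where they occur. So the principal part splits into the scalar problems of the cells and the problem (4.3) with $f=0$. Only the latter has to be checked, and only at $x=\pi$. On the decaying solutions of the model problem, $\partial_x$ acts as multiplication by $\rho_\xi$, where now $\xi\in\R^{d-1}$ and $\Re\rho_\xi>0$.

If $k\ge2$, the term $e^{-iy_1}v_k$ is of lower order too. The boundary conditions then give a triangular matrix with diagonal entries $\rho_\xi-\beta\xi_1$. These can vanish only if $\lambda=16(|\xi|^2-\beta^2\xi_1^2)$, which is impossible for $\lambda\in{\mathcal L}_\theta$ and $(\xi,\lambda)\neq0$.

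If $k=1$, the condition can fail only if
$$\lambda=16\left(|\xi|^2-(\beta+\varepsilon e^{-iy_1})^2\xi_1^2\right).$$
Then $\xi\ne0$. Since $|\xi|^2-\beta^2\xi_1^2\ge|\xi|^2/4$, we get $\lambda\neq0$ and $|\arg\lambda|<C\varepsilon$.
\eproof

\begin{lemma}
Let ${\mathcal E}$ be a finite dimensional space of trigonometric polynomials with frequencies in $\{\xi_1>0\}$, which is invariant under all the operators ${\mathcal K}(\lambda)$. Suppose that $\det(I-{\mathcal K}(\lambda))|_{\mathcal E}$ vanishes at a non-real point $\lambda^*$ to order at least $n_0\ge1$. Then $\lambda^*$ is an eigenvalue of $A$ and ${\rm mult}(\lambda^*)\ge n_0$.
\end{lemma}

{\it Proof.} For $f\in{\mathcal E}$, solve (4.3) and then solve the cells one after the other. This gives $U(\lambda)f\in C^\infty(X;\C^q)$, holomorphic in $\lambda$. The map $U(\lambda)$ is injective, since $f$ can be recovered from (4.3). The function $U(\lambda)f$ satisfies all the equations and boundary conditions of our problem except the condition for $v_1$ at $x=\pi$, where the error is $(I-{\mathcal K}(\lambda))f$.

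By the local Smith form of a holomorphic matrix, there are holomorphic ${\mathcal E}$-valued functions $f_i(\lambda)$, linearly independent at $\lambda^*$, and integers $\nu_i\ge1$ such that
$$(I-{\mathcal K}(\lambda))f_i(\lambda)={\mathcal O}\left((\lambda-\lambda^*)^{\nu_i}\right),\qquad\sum_i\nu_i\ge n_0.$$
The first $\nu_i$ Taylor coefficients of $U(\lambda)f_i(\lambda)$ at $\lambda^*$ satisfy all the boundary conditions, and they form a Jordan chain of $A$. The eigenvectors $U(\lambda^*)f_i(\lambda^*)$ of these chains are linearly independent. Hence so are all the vectors of the chains.
\eproof

It remains to compute such a determinant. Let ${\mathcal E}_n$ be the span of the $e_\xi$ with $\xi\in\Sigma_n^1$. Let ${\mathcal E}_n'$ be the span of the $e_\xi$ such that $\xi_1=r_j/2$ for some $j<n$ and $1\le\xi_i\le r_n$ for $i\ge2$. Denote by $G_n$ the function (3.8) associated with $r_n$, $s_n$ and with the $V_\xi$, $\xi\in\Xi_n$.

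\begin{prop}
The spaces ${\mathcal E}_n'$ and ${\mathcal E}_n\oplus{\mathcal E}_n'$ are invariant under ${\mathcal K}(\lambda)$, and for non-real $\lambda\in{\mathcal D}_n$ we have
$$\det(I-{\mathcal K}(\lambda))|_{{\mathcal E}_n\oplus{\mathcal E}_n'}=\Bigl(1-\frac{G_n(\lambda)}{E_n(\lambda)}\Bigr)\det(I-{\mathcal K}(\lambda))|_{{\mathcal E}_n'}.\eqno{(4.9)}$$
Here $E_n$ is holomorphic near ${\mathcal D}_n$, has only real zeros and does not depend on $V$. It satisfies
$$\max_{{\mathcal D}_n}|E_n|\le\exp\left(-(\ell_n+1)^{d-2}(\ell_n-Cs_n)\right),\eqno{(4.10)}$$
where $C$ depends only on $d$.
\end{prop}

{\it Proof.} We follow the frequencies produced from a basis vector $e_\xi$ of ${\mathcal E}_n\oplus{\mathcal E}_n'$. The operator ${\mathcal U}$ can only lower the first coordinate and does not change the others. Each of the filters $\Pi^i$, $2\le i\le d$, then retains only frequencies with first coordinate $r_j/2-\ell_j$ for some $j\le n$. We claim that such a frequency contributes to ${\mathcal K}e_\xi$ only through the terms of $\psi_i$, $V$, $\psi_0$ which have the same index $j$. To see this, we look at the first coordinate and use (4.6).

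Let first $2\le i\le d-1$. The term of $\psi_i$ with index $j'$ adds $\ell_{j'}$ to the first coordinate. The result lies in $(r_j/4,r_j/2)$ if $j'<j$, and in $(\ell_{j'},2\ell_{j'})$ if $j'>j$. In both cases the frequency is removed by $\Pi^1$. If $j'=j$, the result is $r_j/2$.

Now let $i=d$. A term of $\psi_d$ with index $j'$ adds a number in $[4s_{j'},5s_{j'})-(r_{j'}/2-\ell_{j'})$, and a term of $V$ with index $j''$ adds a number in $(-3s_{j''},-2s_{j''}]$. If $j'>j$ or $j''>j$, the result is negative. If $j'<j$ and $j''\le j$, it lies in $(r_j/4,r_j/2)$. If $j''<j'=j$, it lies in $(3s_j,5s_j)$. In these three cases the frequency is removed by $\Pi^0$. So $j'=j''=j$, the result lies in $(s_j,3s_j)$, and after $\Pi^0$ it equals $2s_j$. The term of $\psi_0$ with index $j'''$ then moves it into $(2s_j,3s_j)$ if $j'''<j$, and into $(r_{j'''}/4,r_{j'''}/2)$ if $j'''>j$. In both cases the frequency is removed by $\Pi^1$. If $j'''=j$, the result is $r_j/2$. This proves the claim.

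In this process the other coordinates stay below $2r_n<s_{n+1}$, so after $\Pi^1$ they lie in $[1,r_n]$. Thus all contributions with $j<n$ belong to ${\mathcal E}_n'$. In particular, ${\mathcal E}_n'$ is invariant.

The case $j=n$ occurs only for $\xi\in\Sigma^1_n$, and we drop the subscript $n$ while treating it. The frequency in question is $\xi-\ell{\bf e}_1$. It belongs to exactly one of the boxes $\Sigma^i$, $2\le i\le d$, and it passes only through the corresponding filter.

If $i<d$, the function $\psi_i$ sends it to the point $\xi^+\in\Sigma^1$ obtained from $\xi=\alpha-(0,j_2,\dots,j_{d-1})$ by resetting $j_2,\dots,j_{i-1}$ to zero and increasing $j_i$ by one.

If $i=d$, the function $\psi_d$ turns $e_{\alpha^*}$ into $\delta\sum_{\eta\in\Xi}e_\eta$. The potential then produces the frequencies $\xi^0+\eta-\eta'$ with $\eta,\eta'\in\Xi$. All their coordinates lie in $(s,3s)$, so $\Pi^0$ retains only those with $\eta=\eta'$. By (4.2) and (3.8), the coefficient of $e_{\xi^0}$ in ${\mathcal V}\sum_{\eta\in\Xi}e_\eta$ is
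$$-\frac{G(\lambda)}{\kappa_{\xi^0}\sin\pi\kappa_{\xi^0}}.$$
Finally, $\psi_0$ sends $\xi^0$ to $\xi^+:=\alpha$.

The map $\xi\mapsto\xi^+$ is a cyclic permutation of the $(\ell+1)^{d-2}$ points of $\Sigma^1$. We have shown that, modulo ${\mathcal E}'$,
$${\mathcal K}e_\xi=\widetilde Y_\xi^{-1}e_{\xi^+}\quad\mbox{if }\xi^+\neq\alpha,\qquad{\mathcal K}e_\xi=G\,\widetilde Y_\xi^{-1}e_\alpha\quad\mbox{if }\xi^+=\alpha.$$
Here $\widetilde Y_\xi$ is the product of $Y_\xi$ and of at most $6d$ factors, each of which is $\delta^{-1}$, $-\kappa_{\xi^0}\sin\pi\kappa_{\xi^0}$, or $J_\eta$ with $\eta\in\Sigma\cup\{\xi^0\}$. This gives (4.9) with $E=\prod_{\xi\in\Sigma^1}\widetilde Y_\xi$.

For $\eta\in\Sigma\cup\{\xi^0\}$ and $\lambda\in{\mathcal D}$ we have $0\le\omega(\eta)\le r^2/2$. Hence $\Re\kappa_\eta^2\ge r^2/4$, $|\kappa_\eta|\le2r$ and $|\Im\kappa_\eta|\le4s$. So each of the above factors has modulus at most $e^{Cs}$, and Lemma 4.2 gives $|\widetilde Y_\xi|\le e^{-\ell+Cs}$ on ${\mathcal D}$. This proves (4.10).
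\eproof

{\it Proof of Theorem $1.2$.} The functions $E_n$ do not depend on $V$. So for each $n$ we can choose the $V_\xi$, $\xi\in\Xi_n$, by applying Proposition 3.4 to $E_n$. By (3.9) and (4.10), the $C^l$ norm of the $n$-th term of (4.7) is at most
$$C_lr_n^{l+d+3}\exp\left(Cs_n^{d-1}\log\frac{r_n}{s_n}-(\ell_n+1)^{d-2}(\ell_n-Cs_n)\right),$$
where $C$ depends only on $d$. If $k=1$, we have $s_n\le c_2\ell_n$ and $r_n/s_n\le2/(c_1c_2\varepsilon)$. We fix $c_2$ so small that the exponent is at most $-\ell_n^{d-1}/2$. If $k\ge2$, the same bound on the exponent follows from (4.5), provided $r_1$ is large. Since $\ell_n\ge r_n^{1/3}$, the series (4.7) converges in $C^\infty(X)$. Thus our problem has smooth coefficients.

By construction, $E_n-G_n$ vanishes at $\lambda_n^*=r_n^2+2ir_n\sqrt{s_n}$ to order at least $\lfloor s_n^{d-1/2}/100\rfloor$, while $E_n(\lambda_n^*)\neq0$. Hence (4.9) and Lemma 4.4 give
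$${\rm mult}(\lambda_n^*)\ge\left\lfloor s_n^{d-1/2}/100\right\rfloor,\qquad|\lambda_n^*|^{1/2}\sim r_n.$$

To prove (a), take $k=1$ and $\varepsilon$ so small that $C\varepsilon\le\theta_0$ in Lemma 4.3. Then $s_n\ge cr_n$ with some $c>0$. To prove (b), take $k\ge2$ so large that $(d-\frac12)/k<\epsilon$. Then $s_n\ge cr_n^{1-1/k}(\log r_n)^{-2}$, so the required bound holds for all large $n$. In both cases the parameter-ellipticity is given by Lemma 4.3.
\eproof

\end{document}
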